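\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[a4paper,hmargin=28mm,top=26mm,bottom=28mm,includeheadfoot]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\ord}{ord}

\title[Multiple fibers of the Iitaka fibration]
{Multiple fibers of the Iitaka fibration and logarithmic plurigenera in smooth families}
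\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The divisible multiple fibers of a fibration define a boundary on its
base, and hence logarithmic plurigenera. For elliptic surfaces these
are deformation invariants, by a theorem of Iitaka. We prove that this
fails in every dimension $n\ge4$. We construct a smooth projective
family whose Iitaka fibrations have genus one fibers and a fixed base,
and in which a fiber of multiplicity four appears at a single
parameter. The orbifold base is of general type at that parameter,
while all other members are special. Thus the dimension of the
classical core jumps from $0$ to $n-1$, the largest jump allowed by
the invariance of plurigenera. In the positive direction, we prove
that the logarithmic plurigenera of the base are constant for
equidimensional fibrations of compact K\"ahler manifolds over curves
and surfaces, with no assumption on the multiple fibers.
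\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\dashrightarrow Z$ be a fibration of a compact K\"ahler
manifold, that is, a dominant meromorphic map with irreducible general
fiber. Given a prime divisor $D$ on a smooth model $Z'$ of $Z$, choose
a smooth model of $X$ on which the map to $Z'$ is holomorphic. We
write $e(f,D)$ for the greatest common divisor of the multiplicities
of the components of $f^*D$ that dominate $D$. Let $H_m(f)$ be the
space of meromorphic $m$-canonical forms on $Z$ whose pole order along
every such $D$, on every model, is at most $m(1-1/e(f,D))$. The numbers
\[
 P_m(f)=\dim H_m(f),\qquad m\ge1,
\]
are the \emph{logarithmic plurigenera of the base}. For the identity
map they are the plurigenera of $X$. For the Iitaka fibration they are
bimeromorphic invariants of $X$, and they govern the next step in its
classification. In this paper we ask whether they are invariant under
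deformation.

The invariance of the ordinary plurigenera is now known for all
K\"ahler families. It is due to Siu \cite{Siu98,Siu02} in the
projective case, to Li--P\u{a}un--Wang--Zhou \cite{LPWZ} when the
total space is K\"ahler, and to Hu--Liu \cite{HL} when only the fibers
are K\"ahler. The corresponding logarithmic theorems are those of
Hacon--McKernan--Xu \cite{HMX}, Liu--Wan \cite{LW} and Hu--Liu
\cite{HL}. In these theorems the boundary is given in advance, and it
is assumed to have relative simple normal crossings. For $P_m(f)$ the
boundary is produced by the fibration itself, and its behavior in a
family is part of the problem.

Over a curve the answer is classical. Iitaka \cite{Iit} proved that
the multiplicities of the multiple fibers of a surface of Kodaira
dimension one are constant in families. More generally, a hyperbolic
orbifold curve defined by the numbers $e(f,D)$ is detected by the
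fundamental group of $X$; see \cite{Cat}.

For bases of arbitrary dimension the question belongs to Campana's
theory of special manifolds \cite{Cam04}. A \emph{Bogomolov sheaf} on
$X$ is a saturated rank one subsheaf $L\subset\Omega_X^q$, with
$q\ge1$, of Iitaka dimension $q$. The manifold is \emph{special} if it
has none. The largest such $q$, or $0$ if $X$ is special, is the
dimension $\ess(X)$ of the \emph{core} of $X$. Campana conjectured
that the core and its dimension are deformation invariants
\cite[Conjectures~8.1 and~8.2]{CamS}; see also \cite{Cam11}.

Bogomolov sheaves correspond to the least multiplicity in a fiber,
rather than to the greatest common divisor. The two can differ even
for fibers that are K3 surfaces \cite{BCJW}. Only the greatest common
divisor, called the \emph{classical} multiplicity, is visible in the
fundamental group. Accordingly, let $\ess^{\mathrm{cl}}(X)$ be the
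largest dimension $d$ of the base of a fibration $f$ with
$\limsup m^{-d}P_m(f)>0$. We have $\ess^{\mathrm{cl}}(X)\le\ess(X)$.
The case of curves suggests that $\ess^{\mathrm{cl}}$, at least, should
be invariant for topological reasons.

We prove that it is not, and that Iitaka's theorem fails in higher
dimension. Throughout, $p\colon\X\to\Delta$ is a proper holomorphic
submersion onto a disk centered at $0$, with connected fibers $X_t$ of
dimension $n$. A subscript $t$ indicates restriction to the fiber over
$t$.

\begin{theorem}\label{thm:main}
For every $n\ge4$ there exist a smooth projective family
$p\colon\X\to\Delta$ of $n$-folds, a normal projective variety $Z$ of
dimension $n-1$, a morphism $f\colon\X\to Z$, and a prime divisor $E$
on a smooth model of $Z$ with the following properties.
\begin{enumerate}
\item For every $t$, the map $f_t\colon X_t\to Z$ is the Iitaka
fibration of $X_t$, and its general fiber has genus one.
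\item We have $e(f_0,E)=4$, whereas $e(f_t,E)=1$ for $t\ne0$.
\item For every $m\ge1$,
\[
 P_{4m}(f_0)\ge\binom{m+n-1}{n-1}.
\]
\item For $t\ne0$ the manifold $X_t$ is special. In particular,
$P_m(f_t)=O(m^{n-2})$.
\end{enumerate}
\end{theorem}

Thus a divisible multiple fiber can be created by a smooth
specialization, although the topology, the plurigenera and the base of
the Iitaka fibration do not change. The effect on the core is as large
as it can be.

\begin{corollary}\label{cor:core}
In the family of Theorem~\ref{thm:main},
\[
 \ess^{\mathrm{cl}}(X_0)=\ess(X_0)=n-1,\qquad
 \ess^{\mathrm{cl}}(X_t)=\ess(X_t)=0\quad(t\ne0).
\]
\end{corollary}

The value $n$ is attained exactly by manifolds of general type, so by
Siu's theorem it cannot be reached by a jump. The corollary shows that
Campana's conjecture fails even with classical multiplicities, and
even for genus one fibrations, where the two kinds of multiplicity
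agree.

Our second result gives a setting in which Iitaka's theorem does
generalize. For a holomorphic fibration $f\colon X\to Z$ onto a normal
space, put
\[
 B_f=\sum_{D\subset Z}\Bigl(1-\frac1{e(f,D)}\Bigr)D.
\]
We say that the orbifold base is \emph{smooth} if $Z$ is locally the
quotient of a ball by a finite group, with branch divisor $B_f$.

\begin{theorem}\label{thm:equi}
Suppose that every $X_t$ is K\"ahler. Let $\ZZ$ be a normal space over
$\Delta$, and let $f\colon\X\to\ZZ$ be a surjective morphism over
$\Delta$ whose fibers are connected of pure dimension $n-d$. Assume
that $d\le2$, or more generally that the orbifold base of every $f_t$
is smooth. Then $(\ZZ,B_f)$ is locally a product over $\Delta$, with
fibers $(Z_t,B_{f_t})$, and $P_m(f_t)$ is independent of $t$ for every
$m\ge1$.
\end{theorem}

The case $d=n$ is the invariance of plurigenera, which is used in the
proof. In Theorem~\ref{thm:main} the divisor $E$ is exceptional over
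$Z$, and the dimension of the fibers over its center jumps at $t=0$.

These theorems do not give a complete answer. We do not know whether
$\ess^{\mathrm{cl}}$ is invariant for smooth threefolds, or whether
equidimensionality alone suffices in Theorem~\ref{thm:equi} when
$d\ge3$.

\subsection*{Strategy of the proof}
We use the familiar fact that a finite group acting by translations on
a genus one fiber produces a multiple fiber in the quotient; compare
\cite{CTSSD}. Quotients of smooth families by finite groups have
simultaneous resolutions, so it is enough to construct an equivariant
smooth family.

The local model is the hypersurface
\[
 z_1x_0^2+z_2x_2^2+z_3x_1x_3+t\,x_0x_1=0
\]
in $\CC^3\times Q$, where $Q$ is a quadric surface. A cyclic group of
order four acts on both factors, by scalars on $\CC^3$. For $t\ne0$
the fiber over $z=0$ has a smooth fixed point, which gives an
equivariant local section. For $t=0$ that fiber is the whole of $Q$.
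After blowing up $z=0$, it is replaced by a net of genus one curves,
and the group acts freely on a general member. Since $\CC^3$ modulo the
group is not canonical, the resulting multiple fiber contributes new
pluricanonical forms on the base.

To make these forms decisive, we choose a threefold of general type
whose quotient is special. Bases with this kind of behavior were used
by Bogomolov--Tschinkel \cite{BT} to construct weakly special
manifolds that are not special.

Section~\ref{sec:criteria} contains the general tools, and
Theorem~\ref{thm:equi} is proved in Section~\ref{sec:equi}. We
construct the family in Section~\ref{sec:construction}, study its
central fiber in Section~\ref{sec:central}, and complete the proof in
Section~\ref{sec:proof}. Section~\ref{sec:applications} gives further
jumps of the core.

\section{A criterion for specialness}\label{sec:criteria}

This section compares the spaces $H_m(f)$ with Bogomolov sheaves. It
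then gives a criterion by which specialness passes from the base and
the fibers of a fibration to its total space.

\subsection{Conventions}

Spaces of holomorphic sections of $\operatorname{Sym}^m\Omega^q$ are
bimeromorphic invariants of compact manifolds. Hence so is
specialness. A singular variety is called special if a resolution is
special. Projective spaces and genus one curves are special.

We use Bogomolov's theorem \cite{Bog} in the following form; see also
\cite[Section~2]{Cam04}. Let $X$ be compact K\"ahler, and let
$L\subset\Omega_X^q$ have rank one. Then $\kappa(L)\le q$. If
$s_0,\ldots,s_q$ are sections of $L^m$ whose ratios $h_j=s_j/s_0$ are
algebraically independent, then $L$ is generically spanned by
$dh_1\wedge\cdots\wedge dh_q$.

We also use the canonical resolution of singularities, for spaces and
for pairs \cite{BM,Kol,Wlo}. It is projective, it is an isomorphism
where the data already have simple normal crossings, and it commutes
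with local isomorphisms and with products by a manifold. Therefore, if
a pair over $\Delta$ is locally a product over $\Delta$, its canonical
resolution is a simultaneous log resolution of the fibers. This
applies to the quotient of a smooth family by a finite group acting
fiberwise. Indeed, near any point one can linearize the stabilizer
while keeping $t$ as a coordinate.

\subsection{Forms pulled back from the base}

\begin{lemma}\label{lem:pullback}
Let $f\colon X\dashrightarrow Z$ be a fibration with $\dim Z=d$, and
let $\sigma$ be a meromorphic $m$-canonical form on $Z$. If
$\sigma\in H_m(f)$, then $f^*\sigma$ is a holomorphic section of
$\operatorname{Sym}^m\Omega^d_X$. The converse holds if the general
fiber of $f$ has genus one.
\end{lemma}

\begin{proof}
Work on smooth models where $f$ is holomorphic. Suppose that $\sigma$
has a pole of order $a$ along $D$, and that a component of $f^*D$ of
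multiplicity $\nu$ dominates $D$. At a general point of this component
the map is $(y_1,\ldots,y_n)\mapsto(y_1^\nu,y_2,\ldots,y_d)$. Thus
$f^*\sigma$ has order $m(\nu-1)-a\nu$ there, and it is holomorphic
exactly when $a\le m(1-1/\nu)$.

By flattening, every prime divisor of $X$ that does not dominate $Z$
dominates a prime divisor on some model of $Z$. Since
$e(f,D)\le\nu$, the first assertion follows.

For the converse, restrict a genus one fibration to a general disk
transverse to $D$. By Kodaira's classification \cite[V.7]{BHPV}, the
least multiplicity in the central fiber equals the greatest common
divisor of the multiplicities. Hence we may take $\nu=e(f,D)$ in the
inequality above.
\end{proof}

In particular, if $\limsup m^{-d}P_m(f)>0$ and $d>0$, then the
saturation of $f^*K_Z$ in $\Omega_X^d$ is a Bogomolov sheaf. This gives
the inequality $\ess^{\mathrm{cl}}\le\ess$.

\subsection{Descent of Bogomolov sheaves}

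The next lemma is a form of Campana's results on fibrations with
special fibers \cite[Section~2]{Cam04}. We include the proof, since we
need it for rational maps.

\begin{lemma}\label{lem:descent}
Let $\pi\colon X\dashrightarrow S$ be a fibration of projective
manifolds. Assume that:
\begin{enumerate}
\item $S$ and the general fiber of $\pi$ are special;
\item every prime divisor of $S$ contains a point near which $\pi$ has
a holomorphic section, with values in the domain of definition of
$\pi$.
\end{enumerate}
Then $X$ is special.
\end{lemma}

\begin{proof}
Suppose that $L\subset\Omega_X^q$ is a Bogomolov sheaf. Choose sections
$s_0,\ldots,s_q$ of some $L^m$ with algebraically independent ratios
$h_j=s_j/s_0$, and put $\eta=dh_1\wedge\cdots\wedge dh_q$.

\medskip\noindent
\emph{Step 1: The ratios are constant on the fibers.}
In this step we replace $X$ by a model on which $\pi$ is a morphism.
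Let $F$ be a general fiber, and let $c$ be the generic rank of
$(h_1,\ldots,h_q)|_F$. The conormal bundle $N^*$ of $F$ is trivial, and
$\Omega^q_X|_F$ has a filtration with graded pieces
$\Omega_F^j\otimes\bigwedge^{q-j}N^*$.

At a general point of $F$, the span of the $dh_j$ meets $N^*$ in
dimension $q-c$. Therefore the leading term of $\eta$ for this
filtration lies in the piece with $j=c$. As $\eta$ generically spans
$L$, we obtain a nonzero map $L|_F\to\Omega_F^c$. The restrictions of
the $s_j$ show that $\kappa(L|_F)\ge c$. Since $F$ is special, $c=0$.
Thus the $h_j$ and $\eta$ are pulled back from $S$.

\medskip\noindent
\emph{Step 2: The sections descend holomorphically.}
Write $s_j=a_j\eta^m$ with $a_j$ meromorphic. Over a general point of
$S$, the form $\eta$ is holomorphic and nowhere zero along the fiber.
Hence $a_j$ is holomorphic, and so constant, on that fiber. It follows
that $s_j=\pi^*s_j'$ for meromorphic sections $s_j'$ of
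$\operatorname{Sym}^m\Omega_S^q$.

If $\gamma$ is a local section as in (2), then $s_j'=\gamma^*s_j$ is
holomorphic. Consequently no prime divisor is a pole of $s_j'$. The
$s_j'$ are therefore sections of the $m$-th power of a rank one
subsheaf of $\Omega_S^q$, with algebraically independent ratios. This
contradicts the specialness of $S$.
\end{proof}

\section{Invariance in the equidimensional case}\label{sec:equi}

When the fibers have constant dimension, the local structure of the
orbifold base can be read from fundamental groups. We first make this
precise, and then compare a fiber of the family with the total space.

\subsection{The local uniformizing cover}

Let $f\colon X\to Z$ be a proper surjective map from a complex manifold
to a normal space, with connected fibers of constant dimension. Fix
$z\in Z$, and choose $x\in f^{-1}(z)$. A general linear subspace $S$
through $x$ in local coordinates, of dimension $\dim Z$, meets
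$f^{-1}(z)$ in an isolated point. We call $S$ a \emph{slice}. The map
of germs $(S,x)\to(Z,z)$ is finite and surjective.

Choose a small conical neighborhood $U$ of $z$ such that $f^{-1}(U)$
retracts onto $f^{-1}(z)$. Let $F$ be a smooth fiber over a general
point of $U$.

\begin{lemma}\label{lem:cover}
The image of $\pi_1(F)$ in $\pi_1(f^{-1}(z))=\pi_1(f^{-1}(U))$ is
normal, and the quotient $G$ is finite. Let
$\widetilde X\to f^{-1}(U)$ be the corresponding \'etale cover, and let
$\widetilde X\to\widetilde U\to U$ be the Stein factorization. Then
$U=\widetilde U/G$, the branch divisor is $B_f$, and the smooth locus
of $\widetilde U$ is simply connected.
\end{lemma}

\begin{proof}
The argument is that of \cite[Lemma~1.5]{Nori}, with multiplicities.
Let $U^\circ\subset U$ be the complement of a hypersurface containing
the singular points of $U$ and the critical values of $f$. Then
\[
 \pi_1(F)\longrightarrow\pi_1(f^{-1}(U^\circ))
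 \longrightarrow\pi_1(U^\circ)\longrightarrow1
\]
is exact. By equidimensionality, every divisor in the complement of
$f^{-1}(U^\circ)$ dominates a component $D$ of $U\setminus U^\circ$. A
loop around such a divisor of multiplicity $\nu$ maps to
$\gamma_D^\nu$, where $\gamma_D$ is a loop around $D$. Hence the image
of $\pi_1(F)$ is normal, and
\[
 G=\pi_1(U^\circ)\big/
   \bigl\langle\!\bigl\langle\gamma_D^{e(f,D)}\bigr\rangle\!\bigr\rangle .
\]
This is the local orbifold fundamental group of $(Z,B_f)$.

We may assume that a slice $S$ is \'etale over $U^\circ$. The
fundamental group of the part of $S$ over $U^\circ$ has finite index in
$\pi_1(U^\circ)$. Its map to $G$ factors through the local fundamental
group of the smooth germ $S$, which is trivial. Thus $G$ is finite,
and $\widetilde U$ is the universal orbifold cover of $U$.

It remains to check that $\gamma_D$ has order exactly $e(f,D)$ in $G$.
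Taking the norm from $S$ of an equation of the pullback of $D$, we see
that $jD=\operatorname{div}(h)$ for some $j\ge1$ and some holomorphic
germ $h$. Extracting a root of $h$ of order $j\,e(f,D)$ gives a cover
ramified in codimension one only along $D$, with index $e(f,D)$. Hence
$\gamma_D$ has the required order. The branch divisor is therefore
$B_f$, and universality gives the last assertion.
\end{proof}

If $\dim Z\le2$, then $\widetilde U$ is smooth; in dimension two this
is Mumford's theorem \cite{Mum}. Thus the orbifold base is smooth in
this case. Conversely, if the orbifold base is smooth, then
$\widetilde U$ is smooth, because a ball is its own universal orbifold
cover.

\subsection{Proof of the invariance theorem}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
\emph{Step 1: The fibers of $\ZZ$ are normal.}
Fix a parameter, which we call $0$, and a point $z\in Z_0$. Choose a
slice $S\subset\X$ transverse to $X_0$. The trace makes $\OO_{\ZZ,z}$ a
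direct summand of $\OO_{S,x}$. Reducing modulo $t$, we see that
$\OO_{Z_0,z}$ is a direct summand of the regular ring $\OO_{S_0,x}$.
Hence the scheme-theoretic fiber $Z_0$ is normal.

\medskip\noindent
\emph{Step 2: The local product structure.}
Apply Lemma~\ref{lem:cover} at $z$ both to $f$ and to $f_0$. The two
maps have the same fiber over $z$. A general point of $Z_0$ is a smooth
point of $\ZZ$ and a regular value of $f$, so we may also use the same
smooth fiber $F$. Consequently the two groups $G$ coincide, and the
\'etale cover for $f$ restricts to the \'etale cover for $f_0$.

Let $\widetilde U$ be the uniformizing cover for $f$. By Step~1, applied
to the \'etale cover, its central fiber $\widetilde U_0$ is normal.
Since the fibers over $\widetilde U_0$ are connected, $\widetilde U_0$
is the uniformizing cover for $f_0$. It is smooth, by hypothesis or by
the remark after Lemma~\ref{lem:cover}. Hence $\widetilde U$ is smooth
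over $\Delta$. Linearizing $G$, we obtain an equivariant isomorphism of
germs $\widetilde U\simeq\widetilde U_0\times\Delta$ over $\Delta$.
Passing to quotients proves the first assertion.

\medskip\noindent
\emph{Step 3: Computing $H_m(f_t)$ on $Z_t$.}
We claim that
\begin{equation}\label{eq:Hm}
 H_m(f_t)=H^0\bigl(Z_t,mK_{Z_t}+\lfloor mB_{f_t}\rfloor\bigr).
\end{equation}
The left side is contained in the right side by definition. A section
$\sigma$ of the right side pulls back to a holomorphic form on every
smooth uniformizing cover.

Let $D$ be a prime divisor on a model of $Z_t$. Choose a divisor above
it on a model of such a cover, with ramification index $\nu$. Then
$\sigma$ has pole order at most $m(1-1/\nu)$ along $D$. The induced
cover of $X_t$ is \'etale, so $\nu$ divides the multiplicity of every
divisor over $X_t$ that dominates $D$. Hence $\nu$ divides $e(f_t,D)$,
and \eqref{eq:Hm} follows.

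\medskip\noindent
\emph{Step 4: Invariance.}
Over a relatively compact disk, take the canonical log resolution
$\rho\colon\ZZ'\to\ZZ$ of $(\ZZ,B_f)$. By Step~2 it is a simultaneous
log resolution. Write
\[
 K_{\ZZ'/\Delta}+B'=\rho^*(K_{\ZZ/\Delta}+B_f),
\]
and let $B'_+$ be the positive part of $B'$. A quotient of a smooth
germ with its branch divisor is klt. Thus $B'_+$ has relative simple
normal crossings and coefficients in $[0,1)$. As $B'_+-B'$ is effective
and exceptional, \eqref{eq:Hm} gives
\[
 P_m(f_t)=h^0\bigl(Z'_t,mK_{Z'_t}+\lfloor mB'_{+,t}\rfloor\bigr).
\]
The space $Z_t$ is K\"ahler by \cite{Var}, since it is a normal
equidimensional image of $X_t$. Hence $Z'_t$ is K\"ahler.

By \cite[Theorem~1.1]{HL}, the last dimension is constant in any smooth
family with K\"ahler fibers, for a relative simple normal crossing
boundary with coefficients in $[0,1)$. This completes the proof. When
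$\ZZ'$ is projective over $\Delta$, or K\"ahler, one may instead use
\cite[Theorem~4.2]{HMX} or \cite[Corollary~1.2]{LW}.
\end{proof}

\section{Construction of the family}\label{sec:construction}

We first construct an equivariant family of genus one fibrations over
$\PP^3$. We pull it back to a threefold of general type, and then take
a quotient. In what follows $i=\sqrt{-1}$ and $k=n-4$.

\subsection{The local model}

Consider the smooth quadric
\[
 Q=\{x_0x_2+x_1^2+x_3^2=0\}\subset\PP^3,
\]
with the automorphism $g\colon x_j\mapsto i^jx_j$ of order four. The
fixed points of $g$ on $Q$ are the coordinate points $\xi_0$ and
$\xi_2$, at which only $x_0$, respectively only $x_2$, is nonzero. The
involution $g^2$ has four fixed points on $Q$.

The invariant forms
\[
 q_1=x_0^2,\qquad q_2=x_2^2,\qquad q_3=x_1x_3
\]
have no common zero on $Q$. Indeed, at a common zero we would have
$x_0=x_2=0$ and $x_1x_3=x_1^2+x_3^2=0$. Therefore a general member of
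their net is a smooth curve of genus one on which $\langle g\rangle$
acts freely.

Take a second copy of $\PP^3$ with coordinates $(z_1:z_2:z_3:r)$. Let
$g$ act on it by $z\mapsto iz$ and $r\mapsto r$. The fixed locus of $g$,
and of $g^2$, consists of the plane $r=0$ and the point
$o=(0:0:0:1)$. Define $U_t\subset\PP^3\times Q$ by
\begin{equation}\label{eq:model}
 z_1q_1+z_2q_2+z_3q_3+t\,r\,x_0x_1=0 .
\end{equation}
Since $g$ multiplies this equation by $i$, it acts on $U_t$. Since the
$q_j$ have no common zero, $U_t$ is a $\PP^2$-bundle over $Q$ for every
$t$. In particular, the $U_t$ form a smooth family. The projection
$U_t\to\PP^3$ has connected fibers, and its general fiber is smooth of
genus one.

The next lemma is the source of the jump. Near $o$ we put $r=1$.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item For $t\ne0$, the map $U_t\to\PP^3$ has a $g$-equivariant
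holomorphic section near $o$.
\item Let $y\in U_0$ be a fixed point of $g$ over $o$. Then one of the
functions $z_1,z_2$ lies in $\mathfrak m_y^3\subset\OO_{U_0,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\xi_0$ put $x_0=1$. Then $x_1,x_3$ are coordinates on $Q$, and
$x_2=-(x_1^2+x_3^2)$. On the invariant curve $x_3=0$, equation
\eqref{eq:model} reads
\[
 z_1+z_2x_1^4+t\,x_1=0 .
\]
For $t\ne0$ it has a unique small solution $x_1=\chi(z)$. By uniqueness,
$\chi(iz)=i\chi(z)$. This proves (1).

For $t=0$ we have $z_1=-(z_2x_2^2+z_3x_1x_3)$ near $(o,\xi_0)$. Near
$(o,\xi_2)$, with $x_2=1$, we have $z_2=-(z_1x_0^2+z_3x_1x_3)$. Both
right sides vanish to order at least three, which proves (2).
\end{proof}

\subsection{The base}

The quartics in $z$, together with $r^4$, span a base point free linear
system on $\PP^3$. Choose two general members
\[
 D_1=\{r^4=h_1(z)\},\qquad D_2=\{r^4=h_2(z)\}.
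\]
By Bertini's theorem they are smooth and transverse, and so are their
preimages in $U_0$. Let $W\subset\PP(1,1,1,1,1,2)$, with coordinates
$(z_1,z_2,z_3,r,u,v)$, be given by
\begin{equation}\label{eq:W}
 u^4=r^4-h_1(z),\qquad v^2=r^4-h_2(z).
\end{equation}
Then $W$ is a smooth connected threefold. The map $W\to\PP^3$ has degree
eight, with ramification indices four over $D_1$ and two over $D_2$.
Hence $K_W=\OO_W(1)$.

We lift $g$ to $W$ by letting it fix $u$ and $v$. The map $W\to\PP^3$ is
\'etale over $o$, and $g$ fixes each of the eight points above $o$.

If $k\ge1$, choose a smooth hypersurface $\{h(b)=0\}\subset\PP^k$ of
degree $2k+4$, where $b=(b_0:\cdots:b_k)$. Let
\[
 V=\{s^2=h(b)\}\longrightarrow\PP^k
\]
be the double cover branched along it. Let $\iota$ be the involution of
$W\times V$ that changes the signs of $v$ and $s$. We let $g$ act
trivially on $V$ and $\iota$ act trivially on $Q$, and put
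$\Gamma=\langle g\rangle\times\langle\iota\rangle$.

If $k=0$, we take $V$ to be a point and $\Gamma=\langle g\rangle$. In
this case all factors below that involve $V$ or $b$ are omitted.

In either case $\Gamma$ acts faithfully on $W\times V$. The stabilizer
of a point above $o$ is exactly $\langle g\rangle$, because $v\ne0$
there. Put
\[
 Z=(W\times V)/\Gamma .
\]
Fix $w\in W$ above $o$. Near the image of $\{w\}\times V$, the variety
$Z$ is the product of $V$ with a neighborhood of the origin in
$\CC^3/\langle i\rangle$. Blowing up $\{w\}\times V$ and taking the
quotient gives a smooth local model of $Z$. We denote its exceptional
divisor by $E$; thus $E\simeq\PP^2\times V$.

\subsection{The smooth family}

Put $Y_t=W\times_{\PP^3}U_t$. For $t$ in a small disk $\Delta$, the
preimages of $D_1$ and $D_2$ in $U_t$ remain smooth and transverse. By
\eqref{eq:W}, the $Y_t$ then form a smooth projective family
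$\Y\to\Delta$. Each $Y_t$ is connected, since it has connected fibers
over $W$.

The group $\Gamma$ acts fiberwise on $\Y\times V$. We define $\X$ to be
the canonical resolution of $(\Y\times V)/\Gamma$. By the conventions
of Section~\ref{sec:criteria}, $\X\to\Delta$ is a smooth projective
family, and
\[
 X_t\longrightarrow(Y_t\times V)/\Gamma
\]
is a resolution for every $t$. It is an isomorphism over the locus
where $\Gamma$ acts freely. We have $\dim X_t=4+k=n$. Projection to
$W\times V$ induces a morphism $f\colon\X\to Z$, and the general fiber
of each $f_t$ is a curve of genus one.

\section{The central fiber}\label{sec:central}

In this section we compute the multiplicity of $f_0$ along $E$, and we
exhibit enough elements of $H_4(f_0)$ to prove
Theorem~\ref{thm:main}(3).

\begin{lemma}\label{lem:mult}
We have $e(f_0,E)=4$, and $e(f_t,E)=1$ for $t\ne0$.
\end{lemma}

\begin{proof}
Let $t=0$. On the blowup of $w$, write $z_j=\lambda a_j$, where
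$\lambda=0$ is the exceptional divisor and $[a]\in\PP^2$. The strict
transform of $Y_0$ has equation $\sum a_jq_j=0$. Near a general point of
the exceptional divisor, it is a smooth family of genus one curves on
which $\langle g\rangle$ acts freely. Its quotient is thus smooth. A
local equation of $E$ is $\lambda^4$, so the fiber over $E$ is
irreducible of multiplicity four.

Let $t\ne0$. The section in Lemma~\ref{lem:local}(1) induces a section
of $(Y_t\times V)/\Gamma\to Z$ near the center of $E$. On smooth models
it is meromorphic, and hence holomorphic near a general point of $E$.
It meets a component of $f_t^*E$ of multiplicity one that dominates
$E$.
\end{proof}

Let $\Omega_W$ be the contraction of
$dz_1\wedge dz_2\wedge dz_3\wedge dr$ with the Euler vector field,
divided by $u^3v$. Similarly, let $\Omega_V$ be the contraction of
$db_0\wedge\cdots\wedge db_k$ with the Euler vector field, divided by
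$s$. By adjunction, $z_j\Omega_W$ and $r\Omega_W$ are holomorphic top
forms on $W$, and $b_l\Omega_V$ is a holomorphic top form on $V$.

Put $\Omega=\Omega_W\wedge\Omega_V$. Then $g^*\Omega=i^3\Omega$ and
$\iota^*\Omega=\Omega$. Therefore the forms
\[
 \omega_{jl}=z_jb_l\,\Omega\quad(1\le j\le3,\ 0\le l\le k),
 \qquad
 \theta=(r\,b_0\,\Omega)^{\otimes4}
\]
are $\Gamma$-invariant. We regard them as meromorphic canonical and
$4$-canonical forms on $Z$.

\begin{proposition}\label{prop:forms}
The pullbacks of the $\omega_{jl}$ and of $\theta$ to $X_0$ are
holomorphic.
\end{proposition}

\begin{proof}
Let $\widetilde X$ be the normalization of $X_0$ in the function field
of $Y_0\times V$. There is an equivariant morphism
$\widetilde X\to Y_0\times V$.

Fix a prime divisor $D\subset X_0$, and a prime divisor
$\widetilde D\subset\widetilde X$ above it. The inertia group
$I\subset\Gamma$ of $\widetilde D$ is cyclic, of order $\nu$ say. At a
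general point there are coordinates $(\tau,c_2,\ldots,c_n)$ on
$\widetilde X$, with $\widetilde D=\{\tau=0\}$, such that
$(\tau^\nu,c_2,\ldots,c_n)$ are coordinates on $X_0$. We prove that the
forms have no pole along $D$.

\medskip\noindent
\emph{Step 1: The forms $\omega_{jl}$.}
A differential form with a pole along $D$ also has a pole along
$\widetilde D$. In fact, a pole of a coefficient contributes order at
most $-\nu$, whereas $d(\tau^\nu)$ vanishes only to order $\nu-1$. The
$\omega_{jl}$ are holomorphic on $Y_0\times V$, and hence on
$\widetilde X$. So they are holomorphic on $X_0$.

\medskip\noindent
\emph{Step 2: Reduction to divisors over $o$.}
For every $j$ we have
\[
 \theta=(r/z_j)^4\,\omega_{j0}^{\otimes4}.
\]
If one of the functions $r/z_j$ has no pole along $\widetilde D$, we are
done by Step~1. We may therefore assume that all the $z_j/r$ vanish
along $\widetilde D$. Then $\widetilde D$ maps to $o$. The group $I$
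fixes the image of $\widetilde D$ pointwise, so
$I\subset\langle g\rangle$ and $\nu\in\{1,2,4\}$.

Put $r=1$. Then $z_1,z_2,z_3$ are coordinates on $W$ at each point above
$o$. We claim that
\begin{equation}\label{eq:order}
 a:=\sum_{j=1}^3\ord_{\widetilde D}(z_j)\ge\nu .
\end{equation}
Each summand is positive, so $a\ge3$. This suffices if $\nu\le2$. If
$\nu=4$, then $\widetilde D$ maps to a fixed point of $g$ in $U_0$. By
Lemma~\ref{lem:local}(2), one of the summands is at least three. Hence
$a\ge5$, and the claim follows.

\medskip\noindent
\emph{Step 3: The form $\theta$.}
Let $\beta$ be a local generator of $K_V$. Near the image of a general
point of $\widetilde D$, the form $\theta$ is a holomorphic multiple of
$\alpha^{\otimes4}$, where
\[
 \alpha=dz_1\wedge dz_2\wedge dz_3\wedge\beta
 =z_1z_2z_3\,
  \frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}\wedge\frac{dz_3}{z_3}
  \wedge\beta .
\]
On $\widetilde X$, the form $\alpha$ is thus $\tau^a$ times a form with
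at most a logarithmic pole along $\widetilde D$. Since
\[
 \tau^a\,\frac{d\tau}{\tau}=\frac1\nu\,\tau^{a-\nu}\,d(\tau^\nu),
\]
inequality \eqref{eq:order} shows that $\alpha$ has bounded coefficients
in the frame $d(\tau^\nu),dc_2,\ldots,dc_n$. Therefore $\theta$ is
bounded near a general point of $D$, and it has no pole along $D$.
\end{proof}

\begin{corollary}\label{cor:growth}
For every $m\ge1$ we have $P_{4m}(f_0)\ge\binom{m+n-1}{n-1}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:forms} and Lemma~\ref{lem:pullback}, the $k+4=n$
forms
\[
 \omega_{10}^{\otimes4},\quad\omega_{20}^{\otimes4},\quad
 \omega_{30}^{\otimes4},\quad
 \omega_{11}^{\otimes4},\ \ldots,\ \omega_{1k}^{\otimes4},\quad\theta
\]
belong to $H_4(f_0)$. Their ratios to the first one are the fourth
powers of
\[
 z_2/z_1,\quad z_3/z_1,\quad b_1/b_0,\ \ldots,\ b_k/b_0,\quad r/z_1 ,
\]
and these are algebraically independent. The monomials of degree $m$ in
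the $n$ forms are therefore linearly independent elements of
$H_{4m}(f_0)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to show that $X_t$ is special for $t\ne0$. We apply
Lemma~\ref{lem:descent} three times: to a surface, to the fourfold
$Y_t/\langle g\rangle$, and finally to $X_t$. The equivariant section of
Lemma~\ref{lem:local}(1) is used in the first two steps.

\begin{proposition}\label{prop:special}
For $t\in\Delta\setminus\{0\}$, the manifold $X_t$ is special.
\end{proposition}

\begin{proof}
Let $M$ be the canonical resolution of $Y_t/\langle g\rangle$, and let
$\pi\colon M\dashrightarrow\PP^2$ be the map given by
$[z_1:z_2:z_3]$.

\medskip\noindent
\emph{Step 1: A genus one curve in the base.}
Fix a general $a\in\CC^3$. Let $C\subset W$ be the preimage of the line
\[
 \{(\lambda a_1:\lambda a_2:\lambda a_3:r)\}\subset\PP^3 .
\]
It is the curve in $\PP(1,1,1,2)$ defined by
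\[
 u^4=r^4-\lambda^4h_1(a),\qquad v^2=r^4-\lambda^4h_2(a).
\]
The numbers $h_1(a)$ and $h_2(a)$ are distinct and nonzero, so $C$ is
smooth and connected. We have $K_C=\OO_C(3)$ and $\deg\OO_C(1)=8$.
Hence $\deg K_C=24$.

The automorphism $g$ acts by $\lambda\mapsto i\lambda$, and it fixes the
eight points with $\lambda=0$. A further fixed point of $g^2$ would
have $r=u=0$, which the first equation excludes. Thus there are no
other points with nontrivial stabilizer. For
$\overline C=C/\langle g\rangle$, the Hurwitz formula gives
\[
 24=4\deg K_{\overline C}+8\cdot3 .
\]
So $\overline C$ has genus one.

\medskip\noindent
\emph{Step 2: The general fiber of $\pi$ is special.}
This fiber is birational to $S/\langle g\rangle$, where
$S\subset C\times Q$ is the surface
\[
 \lambda\sum_j a_jq_j+t\,r\,x_0x_1=0 .
\]
The fibers of $S\to C$ are the members of a pencil on $Q$. The general
member is a smooth curve of genus one, since this holds for the member
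$r=0$. In particular, $S$ is irreducible.

Any base point of the pencil gives a section of $S\to C$. Hence
$S/\langle g\rangle\to\overline C$ has local sections at all points over
which $C\to\overline C$ is \'etale. At each of the other eight points,
Lemma~\ref{lem:local}(1) gives an equivariant local section of $S\to C$,
and this descends to the quotient.

These local sections lift, by properness, to a resolution of
$S/\langle g\rangle$ that leaves the general fibers unchanged. The base
$\overline C$ and the general fiber both have genus one. By
Lemma~\ref{lem:descent}, the surface $S/\langle g\rangle$ is special.

\medskip\noindent
\emph{Step 3: The fourfold $M$ is special.}
Near any point of $\PP^2$, choose a holomorphic lift
$[a]\mapsto a\in\CC^3\setminus\{0\}$. For a small constant
$\varepsilon\ne0$, the point $z=\varepsilon a$ lies in the neighborhood
of $w\in W$ on which Lemma~\ref{lem:local}(1) provides a section of
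$Y_t\to W$. Composing the two maps, we obtain a local section of
$Y_t\dashrightarrow\PP^2$.

This section has values in the open set where $z\ne0$ and $r\ne0$. There
$\langle g\rangle$ acts freely, the resolution is an isomorphism, and
$\pi$ is holomorphic. Thus $\pi$ satisfies condition (2) of
Lemma~\ref{lem:descent} at every point of $\PP^2$. By Step~2, $M$ is
special. This proves the proposition for $k=0$.

\medskip\noindent
\emph{Step 4: Higher dimensions.}
Let $k\ge1$. The general fiber of the morphism
$X_t\to V/\langle\iota\rangle=\PP^k$ is birational to $M$, and hence
special.

Choose $y\in Y_t$ with $v=0$, $z\ne0$ and $r\ne0$. Then $\iota$ fixes
$y$. The image of $\{y\}\times V$ in $(Y_t\times V)/\Gamma$ is therefore
a section over $\PP^k$. Where $h(b)\ne0$, it lies in the image of the
locus on which $\Gamma$ acts freely. It thus defines a rational section
of $X_t\to\PP^k$, which is holomorphic at a general point of every prime
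divisor. By Lemma~\ref{lem:descent}, $X_t$ is special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:core}]
Assertion (2) is Lemma~\ref{lem:mult}, and assertion (3) is
Corollary~\ref{cor:growth}. By Proposition~\ref{prop:special}, $X_t$ is
special for $t\ne0$. The saturation of $f_t^*K_Z$ then has Iitaka
dimension at most $n-2$, and Lemma~\ref{lem:pullback} gives
$P_m(f_t)=O(m^{n-2})$. This proves (4).

By (3), the saturation of $f_0^*K_Z$ is a Bogomolov sheaf, so $f_0$ is a
fibration of general type in Campana's sense. For such a fibration, with
general fiber $F$, one has $\kappa(X_0)=\kappa(F)+\dim Z$
\cite[Section~4]{Cam04}. Hence $\kappa(X_0)=n-1$. By Siu's theorem
\cite{Siu02}, $\kappa(X_t)=n-1$ for every $t$. Since $K_{X_t}$ has
degree zero on the general fiber of $f_t$, all pluricanonical maps
factor through $f_t$. Comparing dimensions, we see that $f_t$ is the
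Iitaka fibration. This proves (1).

Finally, (3) gives $\ess^{\mathrm{cl}}(X_0)\ge n-1$, and
$\ess(X_0)<n$ because $X_0$ is not of general type. For $t\ne0$ we have
$\ess(X_t)=0$ by (4). The corollary follows from the inequality
$\ess^{\mathrm{cl}}\le\ess$.
\end{proof}

\section{Applications and variants}\label{sec:applications}

Taking products, we obtain jumps of the classical core between
manifolds neither of which is special.

\begin{corollary}\label{cor:product}
Let $n\ge4$ and $0\le a\le n-4$. There is a smooth projective family of
$n$-folds of Kodaira dimension $n-1$ with
\[
 \ess^{\mathrm{cl}}(X_0)=n-1,\qquad
 \ess^{\mathrm{cl}}(X_t)=a\quad(t\ne0).
\]
\end{corollary}

\begin{proof}
Take the family $X'_t$ of Theorem~\ref{thm:main} in dimension $n-a$, with
its fibrations $f'_t$. Let $A$ be a product of $a$ curves of genus two,
and put $X_t=X'_t\times A$. Then $\kappa(X_t)=n-1$.

The map $f'_0\times\mathrm{id}_A$ is a genus one fibration. By
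Lemma~\ref{lem:pullback}, the product of an element of $H_m(f'_0)$ with
an $m$-canonical form on $A$ lies in $H_m(f'_0\times\mathrm{id}_A)$.
Hence $\ess^{\mathrm{cl}}(X_0)=n-1$.

For $t\ne0$, the projection to $A$ shows that
$\ess^{\mathrm{cl}}(X_t)\ge a$. Its fibers are special. By Step~1 of the
proof of Lemma~\ref{lem:descent}, all ratios of sections of powers of a
Bogomolov sheaf on $X_t$ are pulled back from $A$. Thus
$\ess(X_t)\le a$.
\end{proof}

\begin{remark}
Campana defines the Kodaira dimension of an orbifold base as the minimum
of $\kappa(Z',K_{Z'}+B_{f'})$ over the smooth models $f'$ of the
fibration. Corollary~\ref{cor:core} also holds with this definition, for
either kind of multiplicity. Indeed, the forms in
Corollary~\ref{cor:growth} make $K_{Z'}+B_{f'}$ big on every model of
$f_0$. On the other hand, a special manifold has no fibration of general
type for the least multiplicities, and hence none for the classical
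ones, which are no larger.
\end{remark}

\begin{remark}
The two main theorems together explain why the topological argument used
over curves breaks down. Lemma~\ref{lem:cover} identifies multiple fibers
with local \'etale covers of the total space, and such covers persist
under deformation. In our family, the cover that produces the multiple
fiber over $E$ is $Y_0\times V\to(Y_0\times V)/\Gamma$. It is \'etale over
a general point of $E$, but it has fixed points above the center of $E$.
By Lemma~\ref{lem:local}, these fixed points are not reached from a
general point of $E$ when $t=0$, whereas one of them carries a local
section when $t\ne0$.
\end{remark}

\begin{thebibliography}{LPWZ}

\bibitem[BCJW]{BCJW}
F.~Bartsch, F.~Campana, A.~Javanpeykar and O.~Wittenberg,
\emph{The Weakly Special Conjecture contradicts orbifold Mordell, and
hence the abc conjecture}, arXiv:2410.06643.

\bibitem[BHPV]{BHPV}
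W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BM]{BM}
E.~Bierstone and P.~Milman,
\emph{Canonical desingularization in characteristic zero by blowing up
the maximum strata of a local invariant},
Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Bog]{Bog}
F.~Bogomolov,
\emph{Holomorphic tensors and vector bundles on projective varieties},
Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem[BT]{BT}
F.~Bogomolov and Y.~Tschinkel,
\emph{Special elliptic fibrations},
The Fano Conference, Univ. Torino, 2004, 223--234.

\bibitem[Cam1]{Cam04}
F.~Campana,
\emph{Orbifolds, special varieties and classification theory},
Ann. Inst. Fourier \textbf{54} (2004), 499--630.

\bibitem[Cam2]{CamS}
F.~Campana,
\emph{Orbifoldes, vari\'et\'es sp\'eciales et classification des
vari\'et\'es k\"ahl\'eriennes compactes}, arXiv:math/0402242.

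\bibitem[Cam3]{Cam11}
F.~Campana,
\emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification
bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes},
J. Inst. Math. Jussieu \textbf{10} (2011), 809--934.

\bibitem[Cat]{Cat}
F.~Catanese,
\emph{Fibred K\"ahler and quasi-projective groups},
Adv. Geom. (2003), suppl., S13--S27.

\bibitem[CSS]{CTSSD}
J.-L.~Colliot-Th\'el\`ene, A.~Skorobogatov and P.~Swinnerton-Dyer,
\emph{Double fibres and double covers: paucity of rational points},
Acta Arith. \textbf{79} (1997), 113--135.

\bibitem[HMX]{HMX}
C.~Hacon, J.~McKernan and C.~Xu,
\emph{Boundedness of moduli of varieties of general type},
J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem[HL]{HL}
Z.~Hu and K.~Liu,
\emph{Invariance of log plurigenera in families of compact K\"ahler
manifolds}, arXiv:2611.34933.

\bibitem[Iit]{Iit}
S.~Iitaka,
\emph{Deformations of compact complex surfaces II},
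J. Math. Soc. Japan \textbf{22} (1970), 247--261.

\bibitem[Kol]{Kol}
J.~Koll\'ar,
\emph{Lectures on resolution of singularities},
Ann. of Math. Studies 166, Princeton University Press, 2007.

\bibitem[LPWZ]{LPWZ}
Y.~Li, M.~P\u{a}un, Z.~Wang and X.~Zhou,
\emph{Psh variation of singular K\"ahler--Einstein metrics and
invariance of plurigenera for smooth K\"ahler families},
arXiv:2610.07826.

\bibitem[LW]{LW}
K.~Liu and X.~Wan,
\emph{Invariance of logarithmic plurigenera and adjoint volumes in
K\"ahler families}, arXiv:2610.26519.

\bibitem[Mum]{Mum}
D.~Mumford,
\emph{The topology of normal singularities of an algebraic surface and a
criterion for simplicity},
Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[Nor]{Nori}
M.~Nori,
\emph{Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem[Siu1]{Siu98}
Y.-T.~Siu,
\emph{Invariance of plurigenera},
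Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Siu2]{Siu02}
Y.-T.~Siu,
\emph{Extension of twisted pluricanonical sections with plurisubharmonic
weight and invariance of semipositively twisted plurigenera for
manifolds not necessarily of general type},
Complex Geometry (G\"ottingen, 2000), Springer, 2002, 223--277.

\bibitem[Var]{Var}
J.~Varouchas,
\emph{K\"ahler spaces and proper open morphisms},
Math. Ann. \textbf{283} (1989), 13--52.

\bibitem[W{\l}o]{Wlo}
J.~W{\l}odarczyk,
\emph{Resolution of singularities of analytic spaces},
Proceedings of G\"okova Geometry--Topology Conference 2008, 31--63.

\end{thebibliography}

\end{document}
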